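\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Hh}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tt}{\mathbb T}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Imn}{Im}
\DeclareMathOperator{\Ren}{Re}
\title[A short proof of the quantum percolation conjecture on trees]
{A short proof of the quantum percolation conjecture on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
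Becker and Oltman showed that slightly supercritical bond percolation on
the $(k+1)$-regular tree, $k\geq2$, almost surely has no absolutely
continuous spectrum. We give an elementary proof, based on a linear
inequality for one function in $L^2(\R)$. It covers the larger interval
$1<kp\leq1.001$, whose length has the optimal order in $k$.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:introduction}

A percolation cluster must be infinite if its adjacency operator is to
have absolutely continuous spectrum. Whether this is also sufficient is
the quantum percolation problem, which originates with de Gennes, Lafore
and Millot \cite{deGennesLaforeMillot}. For regular trees, Becker and
Oltman \cite{BeckerOltman} recently gave a negative answer: just above
the percolation threshold the spectrum is still purely singular. We give
a short proof of their theorem, with a bound on the mean number of open
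children that does not depend on the degree.

Throughout, $k\geq2$ is an integer and $\Tt_{k+1}=(V,\mathcal E)$ is the
tree in which every vertex has $k+1$ neighbors. Under $\PP_p$, the edge
variables $\omega_e\in\{0,1\}$, $e\in\mathcal E$, are independent with
mean $p$, and $e$ is called open if $\omega_e=1$. The open edges define
the bounded self-adjoint operator
\[
 (A_\omega u)(x)=\sum_{y\sim x}\omega_{xy}u(y),\qquad u\in\ell^2(V),
\]
whose absolutely continuous subspace we denote by
$\mathcal H_\ac(A_\omega)$.

\begin{theorem}\label{thm:tree}
Let $k\geq2$ and $\varepsilon_k=1/(1000k)$. If
\[
 \frac1k<p\leq\frac1k+\varepsilon_k,
\]
then $\mathcal H_\ac(A_\omega)=\{0\}$ holds $\PP_p$-almost surely.
\end{theorem}

This contains \cite[Theorem~1.1]{BeckerOltman}, where the explicit
constant is smaller than $1/(60k^2(k+1)^2)$ and hence smaller than
$1/(1000k)$. Since $A_\omega$ is the direct sum of the adjacency
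operators $A_C$ of the open clusters $C$, the theorem applies to all
clusters at once.

Let $C_o$ be the cluster of a fixed vertex $o$. It is infinite with
positive probability exactly when $p>p_c=1/k$
\cite[Chapter~5]{LyonsPeres}. As in \cite{BeckerOltman}, put
\[
 p_\ac=\inf\bigl\{p\in(p_c,1]:
 \PP_p\bigl(\mathcal H_\ac(A_{C_o})\ne\{0\}\bigm||C_o|=\infty\bigr)>0\bigr\}.
\]
The existence theorems of Bordenave \cite{Bordenave} and of Arras and
Bordenave \cite{ArrasBordenave} bound $p_\ac$ from above. Combined with
Theorem~\ref{thm:tree}, they determine the order of the gap $p_\ac-p_c$.

\begin{corollary}\label{cor:threshold}
There is an absolute constant $d_0$ such that, for all $k\geq2$,
\[
 p_c<p_\ac<1\qquad\text{and}\qquad
 \frac1{1000k}\leq p_\ac-p_c\leq\frac{d_0}k.
\]
\end{corollary}

The first pair of inequalities is \cite[Corollary~1.2]{BeckerOltman}.
What is new here is the proof of Theorem~\ref{thm:tree} and the lower
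bound of order $1/k$. The number $1000$ is chosen for convenience. Like
\cite{BeckerOltman}, we do not decide whether the spectrum is pure point.

\subsection{The strategy of the proof}
Let $\Gamma$ be the boundary value, at an energy $E\ne0$, of the root
resolvent of a forward subtree. We must show that $\Gamma$ is almost
surely real, or equivalently that
\[
 f(t)=\E\,\frac{\sqrt{\Imn\Gamma}}{|t-\Gamma|},\qquad t\in\R,
\]
vanishes. The square of the integrand is a Poisson kernel, so
$f\in L^2(\R)$ whatever the law of $\Gamma$. Because the square root is
subadditive, the nonlinear recursion for $\Gamma$ implies the linear
inequality
\begin{equation}\label{eq:outline}
 |t|^{-1}f(-1/t)\leq kp\,\E f(t-E-Y),
\end{equation}
where $Y$ is the real part of the contribution of $k-1$ branches. The
left side has the same $L^2$ norm as $f$, and so does every translate of
$f$. If $kp$ is close to one, the left side must therefore be close to
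each translate that carries substantial probability. Two translates do:
$Y=0$ when the $k-1$ branches are absent, and $Y=-1/E$ when they consist
of a single leaf. Comparing the masses of a few half-lines shows that it
cannot be close to both, unless $f=0$.

\subsection{Relation to earlier work}
The closest work is \cite{BeckerOltman}, and we take two ideas from it.
One is to play an $L^2$ loss caused by the side branches against the
small excess $kp-1$. The other is to obtain this loss from just two
configurations, no side branch and one leaf. The standard reduction to
forward resolvents is also the same. Becker and Oltman condition on
survival, prove a zero--one law for $\Imn\Gamma$, and smooth the law of
$\Gamma$ over hyperbolic balls. They treat vertices with one infinite
branch by a two-step contraction, which rests on a discrete free group
and Kesten's theorem. For the other vertices they prove a nonlinear
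convolution estimate. None of these steps is needed below.
Inequality~\eqref{eq:outline} concerns the unconditioned law and handles
all branches together, and Lemma~\ref{lem:gap} gives the loss directly,
uniformly in the energy.

Our tools have older sources as well. The resolvent recursion and the
stability analysis of its real solutions are due to Abou-Chacra, Anderson
and Thouless \cite{AbouChacra}; Harris \cite{Harris} studied quantum
percolation on trees at zero energy. The operator behind
\eqref{eq:outline} has the form of the linearized operator of
\cite{AbouChacra} at the exponent $1/2$. For potentials with a regular
density, Bapst \cite{Bapst} analyzed that operator rigorously, using the
criteria of \cite{AizenmanMolchanov,AizenmanWarzel}. Subadditivity of
fractional powers is familiar from the method of Aizenman and Molchanov
\cite{AizenmanMolchanov}. The point of \eqref{eq:outline} is that it
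holds for the true resolvent, with no linearization and no density.

Square roots of Poisson kernels are classical vectors in the unitary
representation of $\operatorname{SL}_2(\R)$ on $L^2(\R)$. Norm bounds for
averages in such representations go back to Furstenberg
\cite{Furstenberg}, and Shubin, Vakilian and Wolff
\cite{ShubinVakilianWolff} developed them for Anderson--Bernoulli models.
Lemma~\ref{lem:gap} is a quantitative instance of Furstenberg's
hypothesis that there is no common invariant probability measure on the
projective line. We use no theorem from these papers. The only quoted
result in the proof of Theorem~\ref{thm:tree} is the classical
boundary-value theorem stated in Section~\ref{sec:boundary}.

Section~\ref{sec:analytic} contains the estimates on the real line.
Section~\ref{sec:trees} derives \eqref{eq:outline} and deduces the
theorem and its corollary.

\section{Notation and analytic estimates}\label{sec:analytic}
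We prove one lemma about Poisson kernels and one about translations.
The first will produce \eqref{eq:outline}, and the second will show that
it has no nonzero solution.

\subsection{Notation}
Let $\Hh=\{z:\Imn z>0\}$ and $\overline\Hh=\Hh\cup\R$. The symbol
$\norm\cdot$ denotes the norm of $L^2(\R)$ with Lebesgue measure. For
$s\in\R$, set
\[
 T_sf(t)=f(t-s),\qquad Uf(t)=|t|^{-1}f(-1/t)\quad(t\ne0).
\]
By a change of variables, $T_s$ and $U$ preserve the norm. We abbreviate
$\PP_p$ to $\PP$ and write $\E$ for expectation.

\subsection{Boundary values}\label{sec:boundary}
Let $A$ be a bounded self-adjoint operator, let $u$ be a vector, and put
$g(z)=\langle u,(A-z)^{-1}u\rangle$ for $z\in\Hh$. For Lebesgue-almost
every $E\in\R$, the limit $g(E+i0)=\lim_{\eta\downarrow0}g(E+i\eta)$
exists and is a finite number in $\overline\Hh$. Moreover,
$\pi^{-1}\Imn g(E+i0)$ is the density of the absolutely continuous part
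of the spectral measure of $u$. See \cite[Chapter~3]{Teschl}.

\subsection{Square roots of Poisson kernels}
Define nonnegative functions on $\R$ by
\[
 \phi_w(t)=\frac{\sqrt{\Imn w}}{|t-w|}\quad(w\in\Hh),\qquad
 \phi_w=0\quad(w\in\R).
\]
For $w\in\Hh$, the function $\phi_w$ is strictly positive and
$\norm{\phi_w}^2=\pi$.

\begin{lemma}\label{lem:kernel}
For $w\in\overline\Hh\setminus\{0\}$ and $t\ne0$,
\begin{equation}\label{eq:inversion}
 U\phi_w(t)=\phi_{-1/w}(t).
\end{equation}
For $E,t\in\R$ and $w_1,\ldots,w_k\in\overline\Hh$, with
$y_i=\sum_{j\ne i}\Ren w_j$,
\begin{equation}\label{eq:subadditive}
 \phi_{E+w_1+\cdots+w_k}(t)\leq\sum_{i=1}^k\phi_{w_i}(t-E-y_i).
\end{equation}
\end{lemma}
\begin{proof}
Both sides of \eqref{eq:inversion} vanish for real $w$. For $w\in\Hh$,
both equal $\sqrt{\Imn w}/|1+tw|$, because $\Imn(-1/w)=\Imn w/|w|^2$.

For \eqref{eq:subadditive}, we may assume that $S=E+w_1+\cdots+w_k$ lies
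in $\Hh$. The numbers $S$ and $E+y_i+w_i$ have the same real part, and
$\Imn S\geq\Imn w_i\geq0$. Hence $|t-S|\geq|t-E-y_i-w_i|$, and
\[
 \phi_S(t)\leq\sum_{i:\,\Imn w_i>0}\frac{\sqrt{\Imn w_i}}{|t-S|}
 \leq\sum_{i=1}^k\phi_{w_i}(t-E-y_i).\qedhere
\]
\end{proof}

\subsection{An estimate for two translations}
The next lemma says that $Uf$ cannot be near both $T_Ef$ and
$T_{E-1/E}f$.

\begin{lemma}\label{lem:gap}
Let $E\in\R\setminus\{0\}$, and let $f\in L^2(\R)$ be real-valued with
$\norm f=1$. Put
\[
 \alpha=\norm{Uf-T_Ef},\qquad\beta=\norm{Uf-T_{E-1/E}f}.
\]
Then $5\alpha+4\beta\geq1$.
\end{lemma}
\begin{proof}
Let $\mu$ and $\nu$ be the probability measures with densities $f^2$ and
$(Uf)^2$. Each is the image of the other under the involution
$J(t)=-1/t$. If $u,v$ are real unit vectors in $L^2(\R)$, then $u^2-v^2$
has integral zero. Its integral over any Borel set is therefore at most
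\[
 \tfrac12\int_\R|u^2-v^2|\leq\tfrac12\norm{u-v}\,\norm{u+v}\leq\norm{u-v}
\]
in absolute value. Thus, for every Borel set $B\subset\R$,
\begin{equation}\label{eq:sets}
 |\nu(B+E)-\mu(B)|\leq\alpha,\qquad
 |\nu(B+E-1/E)-\mu(B)|\leq\beta.
\end{equation}
Combine the second bound with the first, applied once to $B$ and once to
$B-1/E$. This gives
\[
 |\nu(B+E)-\nu(B+E-1/E)|\leq\alpha+\beta,\qquad
 |\mu(B)-\mu(B-1/E)|\leq\alpha+\beta.
\]
Letting $B$ run over half-lines, we see that every interval of length
$1/|E|$ has mass at most $\alpha+\beta$, under both $\mu$ and $\nu$.

Now take $B=\{t:t/E>-1/2\}$, so that $B+E=\{t:t/E>1/2\}$. The sets
\[
 J(\R\setminus B)=\{t:0<Et\leq2\},\qquad J(B+E)=\{t:-2<Et<0\}
\]
are intervals of length $2/|E|$. Since $J$ exchanges $\mu$ and $\nu$,
both $\mu(\R\setminus B)$ and $\nu(B+E)$ are at most $2(\alpha+\beta)$.
By \eqref{eq:sets},
\[
 1=\mu(\R\setminus B)+\mu(B)
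 \leq\mu(\R\setminus B)+\nu(B+E)+\alpha\leq5\alpha+4\beta.\qedhere
\]
\end{proof}

\subsection{A vanishing criterion}

\begin{proposition}\label{prop:vanishing}
Let $E\in\R\setminus\{0\}$ and $1\leq m\leq1.001$. Let $Y$ be a real
random variable with
\begin{equation}\label{eq:atoms}
 \PP(Y=0)\geq\frac13,\qquad\PP(Y=-1/E)\geq\frac1{18}.
\end{equation}
If $f\in L^2(\R)$ is nonnegative and $Uf(t)\leq m\,\E f(t-E-Y)$ for
almost every $t$, then $f=0$.
\end{proposition}
\begin{proof}
If not, normalize so that $\norm f=1$, and define $\alpha,\beta$ as in
Lemma~\ref{lem:gap}. Multiply the inequality by $Uf\geq0$ and integrate.
Tonelli's theorem and \eqref{eq:atoms} give
\[
 \frac1m\leq\E\langle Uf,T_{E+Y}f\rangle
 =1-\frac12\E\norm{Uf-T_{E+Y}f}^2
 \leq1-\frac{\alpha^2}6-\frac{\beta^2}{36}.
\]
Lemma~\ref{lem:gap} and the Cauchy--Schwarz inequality now yield the
contradiction
\[
 1\leq(5\alpha+4\beta)^2
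 \leq(25\cdot6+16\cdot36)\Bigl(\frac{\alpha^2}6+\frac{\beta^2}{36}\Bigr)
 \leq726\Bigl(1-\frac1m\Bigr)<1.\qedhere
\]
\end{proof}

\section{The argument on the tree}\label{sec:trees}

\subsection{Forward resolvents}\label{sec:resolvents}
For neighbors $x,y$, let $V_{y\to x}$ be the set of vertices of
$\Tt_{k+1}$ that are closer to $y$ than to $x$. Let $A_{y\to x}$ be the
compression of $A_\omega$ to $\ell^2(V_{y\to x})$. With $\delta_x$ the
coordinate vector at $x$ and $z\in\Hh$, set
\[
 G_x(z)=\langle\delta_x,(A_\omega-z)^{-1}\delta_x\rangle,\qquad
 \Gamma_{y\to x}(z)=\langle\delta_y,(A_{y\to x}-z)^{-1}\delta_y\rangle.
\]
These satisfy the usual recursions
\begin{align}
 G_x(z)\Bigl(z+\sum_{y\sim x}\omega_{xy}\Gamma_{y\to x}(z)\Bigr)&=-1,
 \label{eq:full}\\
 \Gamma_{x\to v}(z)\Bigl(z+\sum_{y\sim x,\ y\ne v}
       \omega_{xy}\Gamma_{y\to x}(z)\Bigr)&=-1\qquad(v\sim x).
 \label{eq:forward}
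\end{align}
Indeed, let $u=(A_\omega-z)^{-1}\delta_x$. The operator $A_{y\to x}-z$
maps the restriction of $u$ to $V_{y\to x}$ to
$-\omega_{xy}u(x)\delta_y$, so $u(y)=-\omega_{xy}\Gamma_{y\to x}(z)u(x)$.
Inserting this in $\sum_{y\sim x}\omega_{xy}u(y)-zu(x)=1$ gives
\eqref{eq:full}. The same computation for $A_{x\to v}$ gives
\eqref{eq:forward}.

The operators depend strongly continuously on $\omega$ in the product
topology, so $G_x$ and $\Gamma_{y\to x}$ are continuous in $(z,\omega)$.
For each of these functions, the set of $(E,\omega)$ at which a finite
boundary value exists is therefore Borel. Extended by zero off this set,
the boundary value is a Borel function. Call $E$ \emph{regular} if
$E\ne0$ and, almost surely, all $G_x$ and $\Gamma_{y\to x}$ have finite
boundary values at $E$. There are countably many of these functions, so
Section~\ref{sec:boundary} and Fubini's theorem show that almost every
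$E$ is regular. At a regular energy, \eqref{eq:full} and
\eqref{eq:forward} hold almost surely with $z=E+i0$.

\subsection{The linear inequality}
Fix a regular energy $E$, and list the neighbors of $o$ as
$o_0,o_1,\ldots,o_k$. For $1\leq i\leq k$, write
\[
 \Gamma=\Gamma_{o\to o_0}(E+i0),\quad
 \Gamma_i=\Gamma_{o_i\to o}(E+i0),\quad
 \omega_i=\omega_{oo_i},\quad
 Y_i=\sum_{1\leq j\leq k,\ j\ne i}\omega_j\Ren\Gamma_j.
\]
The variables $\omega_1,\ldots,\omega_k,\Gamma_1,\ldots,\Gamma_k$ depend
on disjoint sets of edges and are thus independent. By symmetry, every
$\Gamma_{y\to x}(E+i0)$ has the law of $\Gamma$, and every $Y_i$ has the
law of $Y:=Y_1$.

\begin{lemma}\label{lem:linear}
The function $f(t)=\E\phi_\Gamma(t)$ belongs to $L^2(\R)$ and satisfies
\[
 Uf(t)\leq kp\,\E f(t-E-Y),\qquad t\ne0.
\]
\end{lemma}
\begin{proof}
All integrands are nonnegative, so the expectations are defined in
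$[0,\infty]$. By Jensen's inequality and Tonelli's theorem,
$\norm f^2\leq\E\norm{\phi_\Gamma}^2\leq\pi$. By \eqref{eq:forward},
almost surely $\Gamma\ne0$ and $-1/\Gamma=E+\sum_i\omega_i\Gamma_i$.
Apply Lemma~\ref{lem:kernel} with $w=\Gamma$ and $w_i=\omega_i\Gamma_i$:
\[
 Uf(t)=\E\phi_{-1/\Gamma}(t)
 \leq\sum_{i=1}^k\E\bigl[\omega_i\,\phi_{\Gamma_i}(t-E-Y_i)\bigr].
\]
Since $\omega_i$, $\Gamma_i$ and $Y_i$ are independent, each term of the
sum equals $p\,\E f(t-E-Y)$.
\end{proof}

\subsection{Two finite configurations and the main results}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We have $1<kp\leq1.001$, and in particular $p\leq0.5005$. Fix a regular
energy $E$. We first check that $Y$ satisfies \eqref{eq:atoms}.

If $\omega_2=\cdots=\omega_k=0$, then $Y=0$. This event has probability
$a=(1-p)^{k-1}$, and $a>1/3$ because
\[
 \log\frac1a\leq\frac{(k-1)p}{1-p}=1+\frac{kp-1}{1-p}<1.01<\log3.
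\]
Suppose instead that $\omega_j=1$ for exactly one $j\in\{2,\ldots,k\}$,
and that the other $k$ edges at $o_j$ are closed. Then
$\Gamma_{o_j\to o}(z)=-1/z$, so $Y=-1/E$. This event has probability
\[
 (k-1)p(1-p)^{k-2}(1-p)^k=(k-1)p\,a^2>\frac12\cdot\frac19=\frac1{18}.
\]

By Lemma~\ref{lem:linear} and Proposition~\ref{prop:vanishing} with
$m=kp$, we have $\E\phi_\Gamma(t)=0$ for almost every $t$. Since
$\phi_w$ is strictly positive for $w\in\Hh$, it follows that $\Gamma$ is
almost surely real. The same then holds simultaneously for the countably
many variables $\Gamma_{y\to x}(E+i0)$ and, by \eqref{eq:full}, for all
$G_x(E+i0)$.

Almost every energy is regular. By Fubini's theorem, almost surely
$\Imn G_x(E+i0)=0$ for all $x$ and almost every $E$. On this event,
Section~\ref{sec:boundary} shows that every $\delta_x$ has a singular
spectral measure and is therefore orthogonal to
$\mathcal H_\ac(A_\omega)$. The vectors $\delta_x$ form a basis of
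$\ell^2(V)$, so $\mathcal H_\ac(A_\omega)=\{0\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The lower bounds follow from Theorem~\ref{thm:tree}. The upper bounds
come from two known results. For fixed $k$ and all $p$ sufficiently close
to one, $A_{C_o}$ has an absolutely continuous component with positive
probability \cite[Theorem~3 and Section~1.2]{Bordenave}. Such a cluster
is infinite, so $p_\ac<1$. Next, \cite[Theorem~1]{ArrasBordenave}
provides an absolute constant $d_0$, which we may take to be at least
$2$, with the following property. If $(k+1)p\geq d_0$, then conditionally
on $|C_o|=\infty$ the spectral measure of $A_{C_o}$ at $\delta_o$ almost
surely has a nonzero absolutely continuous part. Hence
$p_\ac\leq d_0/(k+1)$ when $d_0\leq k+1$. When $d_0>k+1$, the same bound
follows from $p_\ac<1$.
\end{proof}

\section*{Statement on the use of artificial intelligence}
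The argument and the text of this paper were produced by Claude, an AI
system made by Anthropic.

\end{document}
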